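\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=72pt]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\alph*),nosep}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wick}[2]{{:}#1{:}_{#2}}

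\title{Onsager--Machlup functionals of two-dimensional Euclidean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{$\Gamma$-limits and the most probable configurations of $P(\Phi)_2$ measures}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A $P(\Phi)_2$ measure is formally proportional to $e^{-S}$, where $S$ is the classical action.
It is known that $S$ can be recovered as an Onsager--Machlup functional if balls are replaced by sets that also constrain the Wick powers of the field.
We settle the corresponding question for norm balls, for a class of norms that includes the usual negative Sobolev, Besov and H\"older norms.
The answer is negative: balls of radius $r$ are governed by an effective action whose couplings diverge like powers of $\log(1/r)$.
We identify this action uniformly in the centre of the ball and deduce that the measure has no strong mode, since its most probable balls escape to infinity at an explicit rate.
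Once explicit radius-dependent counterterms are added, the small-ball functionals are equicoercive and $\Gamma$-converge to $S$.

\smallskip\noindent\textbf{Keywords.} Euclidean field theory $\bullet$ $\Gamma$-convergence $\bullet$ modes $\bullet$ Onsager--Machlup functional $\bullet$ small ball probabilities $\bullet$ Wick renormalisation

\smallskip\noindent\textbf{2020 Mathematics Subject Classification.} 81T08 $\bullet$ 60G60 $\bullet$ 49J45 $\bullet$ 60B11 $\bullet$ 62F15

\section{Introduction}

A scalar Euclidean field theory on the torus $\T$ is specified by the formal expression
\begin{equation}\label{eq:action}
 \mu(\mathrm d\phi)\propto e^{-S(\phi)}\,\mathrm d\phi,\qquad
 S(\phi)=\int_{\T}\tfrac12|\nabla\phi|^2+\tfrac12\phi^2+P(\phi)\ud x,
\end{equation}
where $P$ is a polynomial.
There is no Lebesgue measure $\mathrm d\phi$, and the rigorous object $\mu$ is obtained by reweighting the Gaussian free field with a Wick-ordered interaction.
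One may still ask whether \eqref{eq:action} holds in the sense of Onsager and Machlup (OM).
Does the ratio of the masses of two small balls, centred at $h$ and $h'$, converge to $e^{S(h')-S(h)}$?
Are the minimisers of $S$ the most probable fields?

In one dimension the interaction is a continuous function of the field, and the first question has a positive answer.
In two dimensions the field is a distribution and the interaction is not continuous in the norm.
\citet{GS} recovered $S$ by using ``enhanced'' distances, which require the Wick powers of the field to be small as well.
To our knowledge, both questions have remained open for the balls of any of the standard norms.
We answer them here.
The following special case shows what happens.

\begin{example}[The $\Phi^4_2$ measure]\label{ex:main}
Let $P(t)=\lambda t^4$ with $\lambda>0$, and let $B_r(z)$ denote a ball in the Sobolev norm $H^{-s}$ or the H\"older--Besov norm $\mathcal C^{-s}$, $s>0$.
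We prove that there are numbers $\kappa_r\sim(2\pi s)^{-1}\log(1/r)$ for which the following hold as $r\to0$.
\begin{enumerate}
\item For every $h\in H^1$,
\[
 \frac{\mu(B_r(h))}{\mu(B_r(0))}=\exp\Bigl(6\lambda\kappa_r\norm h_{L^2}^2-S(h)+o(1)\Bigr).
\]
Thus the ratio diverges for every $h\ne0$, although $0$ is the unique minimiser of $S$.
\item The measure has neither a weak nor a strong mode.
With $t_r^2=3\kappa_r-1/(4\lambda)$,
\[
 \sup_z\mu(B_r(z))=(1+o(1))\,e^{\lambda t_r^4}\mu(B_r(0)),
\]
and the centres of the most probable balls lie within $o(1)$ of the constant fields $\pm t_r$.
\item If the counterterm $6\lambda\kappa_rt^2$ is added to $P$, then the negative logarithm of the ratio in (a) $\Gamma$-converges to $S$.
\end{enumerate}
\end{example}

Heuristically, a ball of radius $r$ freezes the Fourier modes below $r^{-1/s}$.
Wick ordering subtracts the variance of these modes, but they no longer fluctuate, and so the subtraction is left uncompensated.
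Turning this into a proof requires relative accuracy $1+o(1)$ for events whose probability is about $\exp(-r^{-2/s})$.
To locate the modes, this accuracy must also be uniform in the centre.

Our starting point is the principle of \citet{AKLS} that modes should be tracked through the equicoercivity and $\Gamma$-convergence of OM functionals, since pointwise limits do not control them.
We apply it with the radius as the parameter, in two steps:
\begin{enumerate}[label=\arabic*.]
\item establish matching $\Gamma$-$\liminf$ and $\Gamma$-$\limsup$ bounds between the logarithmic ball masses and an explicit effective action, with an error that is a positive power of $r$;
\item read off the behaviour of the modes from the variational limits of that action.
\end{enumerate}

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} fixes the setting.
Section~\ref{sec:cond} studies the free field conditioned on a ball.
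The effective action and the $\Gamma$-limits are obtained in Section~\ref{sec:gamma}, and their consequences for modes in Section~\ref{sec:modes}.
Section~\ref{sec:closing} lists what remains open.
The results that we quote are stated in Appendix~\ref{app:standard}, and two technical lemmas are proved in Appendix~\ref{app:tech}.

\section{Overview of related work}\label{sec:related}

The use of OM functionals to define most probable paths goes back to \citet{DB}, and \citet{DZ} extended it to certain non-Gaussian random fields.
\citet{MZ} found that the classical OM limit can fail for linear stochastic partial differential equations that violate a trace condition.
For a measure with a suitable continuous density with respect to a Gaussian, strong modes exist and coincide with OM minimisers \citep{DLSV,Lambley}.
The $P(\Phi)_2$ measures are equivalent to a Gaussian, but those results do not apply because the density is not continuous.
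\citet{KLS} classify the possible notions of mode, and \citet{LST} exhibit a degenerate OM functional for the angular central Gaussian distribution.

The $P(\Phi)_2$ measures were constructed by \citet{Nelson}; see also \citet{Simon}.
The work closest to ours is that of \citet{GS}.
Besides the results in dimensions one and two mentioned above, they show that two natural generalisations of the OM functional degenerate for $\Phi^4_3$, and they recover the $\Phi^4_3$ action in a joint limit of small radius and large frequency.
The enhanced sets force the Wick square to be close to its classical value.
We show that, on a norm ball, the Wick square instead concentrates at a value that tends to $-\infty$.
The classical action also appears in small-noise large deviations \citep[e.g.][]{HW}, which is a different limit from ours, and \citet{BG} use $\Gamma$-convergence to remove an ultraviolet cut-off.

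Several of our tools are borrowed.
That a change of Wick ordering creates a double well is a classical observation \citep{GJS}.
\citet{Harge} used the contraction theorem of \citet{Caffarelli} to study Gaussian measures conditioned on small balls.
Iterating a moment inequality to control polynomials is a device of \citet{AW}.
The new estimates here are Lemma~\ref{lem:conc}, which propagates the smallness of the field to all of its centred powers, and its combination with a coupling of off-centre balls in Proposition~\ref{prop:mass}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General notation and assumptions}

Let $\T=\R^2/\mathbb Z^2$; integrals with no indicated domain or measure are over $\T$.
Let $(e_k)_{k\in\mathbb Z^2}$ be the real orthonormal Fourier basis, so that $|e_k|\le\sqrt2$, and let $\omega_k^2=1+4\pi^2|k|^2$.
We write $W^{\sigma,q}=(1-\Delta)^{-\sigma/2}L^q$, $H^\sigma=W^{\sigma,2}$ and $H=H^1$.
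Recall that $H$ embeds compactly into $L^q$ for every $q<\infty$.
Real numbers are identified with constant functions.

The free field $\gamma$ is the law of $\phi=\sum_k\xi_ke_k/\omega_k$, where the $\xi_k$ are independent standard normal variables.
Its Cameron--Martin space is $H$.
Let $\Pi_L$ be the Fourier projection onto $H_L=\operatorname{span}\{e_k:|k|\le L\}$.
The variance of $\Pi_L\phi(x)$ is
\[
 c_L=\sum_{|k|\le L}\omega_k^{-2}=\frac{\log L}{2\pi}+O(1).
\]

\begin{assumption}\label{ass:X}
$X$ is a separable Banach space of distributions on $\T$, in which smooth functions are dense and on which translations act isometrically.
There is an $s>0$ such that
\begin{enumerate}
\item for each $\sigma\in(0,s)$ there is a $q\in[2,\infty)$ with $W^{-\sigma,q}\hookrightarrow X$;
\item for each $\sigma>s$, $X\hookrightarrow H^{-\sigma}$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout.
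It holds for $H^{-s}$, and for the closure of the smooth functions in any Besov space $B^{-s}_{q,q'}$ with $2\le q\le\infty$ and $1\le q'\le\infty$, including $\mathcal C^{-s}=B^{-s}_{\infty,\infty}$.
It implies that $\gamma$ is a non-degenerate Gaussian measure on $X$ and that $H$ embeds compactly into $X$.

We write $B_r(z)$ for the open ball in $X$ and set
\[
 \ell=\log(1/r),\qquad\theta=\frac1{s+2}.
\]
Estimates are asserted for all sufficiently small $r$.
Unless otherwise indicated, constants $C$ and the threshold for $r$ depend only on $X$ and on the fixed parameters ($P$, $A$, $K$, $j$ below), and never on the centre of the ball.

\subsection{Onsager--Machlup functionals and modes}

\begin{definition}
For a probability measure $\mu$ with full support in $X$, the \textbf{radius-$r$ OM functional} is
\[
 I_r^\mu(z)=\log\frac{\mu(B_r(0))}{\mu(B_r(z))},\qquad z\in X.
\]
A function $I\colon E\to\R$, with $\varnothing\ne E\subseteq X$, is an \textbf{OM functional} for $\mu$ if $I_r^\mu(z)-I_r^\mu(z')\to I(z)-I(z')$ as $r\to0$ for all $z,z'\in E$.
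It has \textbf{property $M(\mu,E)$} if also $I^\mu_r(z)-I^\mu_r(z')\to+\infty$ whenever $z\notin E$ and $z'\in E$.

A point $z$ is a \textbf{weak mode} if $\limsup_{r\to0}(I^\mu_r(z)-I^\mu_r(z'))\le0$ for every $z'\in X$.
It is a \textbf{strong mode} if $I_r^\mu(z)-\inf I_r^\mu\to0$.
\end{definition}

These are the notions used by \citet{AKLS}, written in logarithmic form.
We abbreviate $G_r=I_r^\gamma$, and we let $h_r(z)$ be the element of least $H$-norm in the closed ball of radius $r$ about $z$.

\subsection{The $P(\Phi)_2$ measures}

Define Hermite polynomials by $e^{ut-cu^2/2}=\sum_j\He_j(t;c)u^j/j!$, and put $\He_j(t)=\He_j(t;1)$.
For a polynomial $Q(t)=\sum_jq_jt^j$, let $\wick Qc=\sum_jq_j\He_j(\cdot\,;c)$.
Then
\begin{equation}\label{eq:binom}
 \wick Qc(t+y)=\sum_j\frac{Q^{(j)}(t)}{j!}\He_j(y;c).
\end{equation}
The variables $W_{j,L}=\int\He_j(\Pi_L\phi;c_L)$ converge in $L^2(\gamma)$ to limits $W_j$.
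Set
\[
 V^Q=\sum_jq_jW_j,\qquad V_L^Q=\sum_jq_jW_{j,L}=\int\wick Q{c_L}(\Pi_L\phi).
\]
If $Q$ has even degree and positive leading coefficient, then $e^{-V^Q}$ is $\gamma$-integrable, and $\mu^Q$ denotes the probability measure proportional to $e^{-V^Q}\gamma$.

Fix a polynomial $P(t)=\lambda t^{2p}+a_{2p-1}t^{2p-1}+\dots+a_1t$ with $\lambda>0$ and $p\ge2$, and put
\[
 \mu=\mu^P,\qquad t_0=-\frac{a_{2p-1}}{2p\lambda}.
\]
The action $S$ is given by \eqref{eq:action} on $H$ and equals $+\infty$ on $X\setminus H$.
To accommodate counterterms, let $\cQ_r(A)$ be the set of polynomials $Q$ of degree $2p$ with $q_{2p}=\lambda$ and $|q_j|\le A\ell^{p-j/2}$ for all $j$.
By Young's inequality,
\begin{equation}\label{eq:lower}
 \wick Qc(t)\ge-C(\ell+c)^p\qquad\text{for }Q\in\cQ_r(A),\ t\in\R,\ c\ge0.
\end{equation}

\begin{definition}\label{def:eff}
Let $m_j(r)=\E_\gamma[W_j\mid B_r(0)]$ and $\kappa_r=-m_2(r)$.
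The \textbf{effective potential} and \textbf{effective action} of $Q$ at radius $r$ are
\[
 \cT_rQ=\sum_j\frac{m_j(r)}{j!}Q^{(j)},\qquad
 S_r^Q(h)=\tfrac12\norm h_H^2+\int\bigl(\cT_rQ(h)-\cT_rQ(0)\bigr),\quad h\in H.
\]
\end{definition}

Note that $m_0=1$, and that $m_j=0$ for odd $j$ by symmetry.
Finally, we fix the frequency cut-off
\[
 M=r^{-b},\qquad b=8p(2/s+2).
\]
Lemma~\ref{lem:cutoff} shows that frequencies above $M$ may be dropped from the interaction, even on balls of radius $r$.

\section{The free field conditioned on a ball}\label{sec:cond}

Regard $H_L$ as a Euclidean space with the norm of $H$.
Then the law $\gamma_L$ of $\Pi_L\phi$ is the standard Gaussian measure.
Let $\alpha_z$ be the law of $\Pi_L\phi$ under $\gamma(\cdot\mid B_r(z))$.
Its density with respect to $\gamma_L$ is $g_z/\gamma(B_r(z))$, where
\[
 g_z(y)=\gamma\{\phi:y+\phi-\Pi_L\phi\in B_r(z)\}.
\]
Gaussian measures are log-concave and balls are convex, so $(z,y)\mapsto g_z(y)$ is log-concave.
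Hence Proposition~\ref{prop:lc} applies to $\alpha_z$.
Moreover, by Assumption~\ref{ass:X}(b),
\begin{equation}\label{eq:support}
 \norm{y-\Pi_Lz}_{H^{-s-1}}\le Cr\qquad\text{for $\alpha_z$-almost every }y.
\end{equation}

The first lemma compares an arbitrary ball with the centred one.
We write $\mathcal W$ for the quadratic Wasserstein distance on $H_L$, and $\Ent$ for relative entropy.

\begin{lemma}[Coupling]\label{lem:coupling}
For all $L\ge1$, $r>0$ and $z\in X$, we have $\mathcal W(\alpha_z,\alpha_0)^2\le4G_r(z)$.
In particular, the mean $\bar y$ of $\alpha_z$ satisfies $\norm{\bar y}_H^2\le4G_r(z)$.
\end{lemma}

\begin{proof}
Let $(y,y')$ be an optimal coupling of $\alpha_z$ and $\alpha_{-z}$.
Let $w=\mathcal W(\alpha_z,\alpha_{-z})$ and let $\rho$ be the law of $(y+y')/2$.
By log-concavity,
\[
 \int\log g_0\ud\rho\ge\tfrac12\int\log g_z\ud\alpha_z+\tfrac12\int\log g_{-z}\ud\alpha_{-z}.
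\]
By symmetry of $\gamma$, $\Ent(\alpha_{\pm z}|\gamma_L)=\int\log g_{\pm z}\ud\alpha_{\pm z}-\log\gamma(B_r(z))$.
Proposition~\ref{prop:lc}(c) therefore gives
\[
 \Ent(\rho|\alpha_0)=\Ent(\rho|\gamma_L)-\int\log g_0\ud\rho+\log\gamma(B_r(0))\le G_r(z)-\frac{w^2}8.
\]
By the triangle inequality and Proposition~\ref{prop:lc}(b),
\[
 \mathcal W(\alpha_z,\alpha_0)\le\frac w2+\Bigl(2G_r(z)-\frac{w^2}4\Bigr)^{1/2}\le2G_r(z)^{1/2}.
\]
The last claim follows because $\alpha_0$ is centred.
\end{proof}

From now on $L=M$ unless stated otherwise, so that $c_L\le C\ell$.
Let $y\sim\alpha_z$ and $\eta=y-\bar y$, and write $\norm\cdot_n$ for the norm of $L^n(\alpha_z)$.
The functional $y\mapsto y(x)$ has gradient of length $\sqrt{c_M}$, so Proposition~\ref{prop:lc}(a) gives
\begin{equation}\label{eq:point}
 \norm{\eta(x)}_n\le C\sqrt{n\ell}\qquad\text{for }x\in\T,\ n\ge2.
\end{equation}
Thus $\eta$ may be large at each point.
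Spatial averages of its powers are nevertheless almost deterministic.

\begin{lemma}[Concentration of powers]\label{lem:conc}
For each $j\ge1$, all $z\in X$, $f\in L^2(\T)$ and $n\ge2$,
\[
 \Bigl\lVert\int f\,(\eta^j-\E\eta^j)\Bigr\rVert_n\le Cn^{j/2}\ell^{(j-1)/2}r^\theta\norm f_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $j=1$ and $N=r^{-\theta}$.
By \eqref{eq:support}, $\norm\eta_{H^{-s-1}}\le Cr$, and hence
\[
 \Bigl|\int(\Pi_Nf)\eta\Bigr|\le CN^{s+1}r\norm f_{L^2}=Cr^\theta\norm f_{L^2}.
\]
The functional $\int(f-\Pi_Nf)\eta$ has gradient of length at most $\norm{f-\Pi_Nf}_{H^{-1}}\le r^\theta\norm f_{L^2}$.
Proposition~\ref{prop:lc}(a) completes this case.

Now let $j\ge2$ and assume the claim for $j-1$.
Put $w=\E\eta^{j-1}$.
By \eqref{eq:point}, $\norm w_{L^\infty}\le C\ell^{(j-1)/2}$.
Consider
\[
 F=\int f\eta^j-j\int fw\eta,\qquad\text{for which}\qquad\E F=\int f\,\E\eta^j.
\]
The vectors $e_k/\omega_k$ with $|k|\le M$ form an orthonormal basis of $H_M$, so
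\[
 |\nabla F|^2=j^2\sum_{|k|\le M}\omega_k^{-2}\Bigl(\int fe_k\,(\eta^{j-1}-w)\Bigr)^2.
\]
Apply Minkowski's inequality in $L^{n/2}$ and the induction hypothesis with the test functions $fe_k$.
This gives
\[
 \norm{\,|\nabla F|\,}_n\le C\sqrt{c_M}\,n^{(j-1)/2}\ell^{(j-2)/2}r^\theta\norm f_{L^2}.
\]
By Proposition~\ref{prop:lc}(a), $F-\E F$ satisfies the desired bound.
So does $j\int fw\eta$, by the case $j=1$.
\end{proof}

We next determine the size of the coefficients in the effective potential.

\begin{proposition}[Conditional Wick moments]\label{prop:moments}
As $r\to0$,
\[
 \kappa_r\sim\frac{\ell}{2\pi s}\qquad\text{and}\qquad m_j(r)=\kappa_r^{j/2}\bigl(\He_j(0)+o(1)\bigr)\quad\text{for }0\le j\le2p.
\]
\end{proposition}

\begin{proof}
Let $y\sim\alpha_0$.
The law of $y(x)$ does not depend on $x$, because $\gamma$ and $B_r(0)$ are invariant under translations of $\T$.
Hence Lemma~\ref{lem:cutoff}(a) gives
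\begin{equation}\label{eq:mj}
 |\E\,\He_j(y(x);c_M)-m_j(r)|\le r\qquad\text{for every }x\in\T.
\end{equation}

Fix $0<\varepsilon<\min(1,1/s)$ and put $L_-=r^{-1/s+\varepsilon}$ and $L_+=r^{-1/s-\varepsilon}\le M$.
We split $y$ into three frequency ranges.

For the low frequencies, choose $\sigma>s$ with $\sigma(1/s-\varepsilon)<1$.
Then $\norm{\Pi_{L_-}y}_{L^2}\le C_\varepsilon L_-^\sigma r\to0$.

For the intermediate frequencies, the Poincar\'e inequality of Proposition~\ref{prop:lc}(a) gives
\[
 \E\norm{\Pi_{L_+}y-\Pi_{L_-}y}_{L^2}^2\le c_{L_+}-c_{L_-}=\varepsilon\ell/\pi+O(1).
\]

For the high frequencies, note that $g_0\le1$, so Lemma~\ref{lem:small} gives $\Ent(\alpha_0|\gamma_M)\le r^{-2/s-\varepsilon}$ for small $r$.
By Proposition~\ref{prop:lc}(b), $y$ can be coupled with some $\xi\sim\gamma_M$ so that $\E\norm{y-\xi}_H^2\le2r^{-2/s-\varepsilon}$.
Then $\E\norm{(1-\Pi_{L_+})(y-\xi)}_{L^2}^2\le2r^\varepsilon$.

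Take $x$ uniform on $\T$ and independent of $(y,\xi)$.
The three bounds show that $y(x)/\sqrt\ell$ is within mean-square distance $\sqrt{\varepsilon/\pi}+o(1)$ of a centred normal variable with variance $(c_M-c_{L_+})/\ell\to(b-1/s-\varepsilon)/(2\pi)$.
Since $\varepsilon$ is arbitrary, $y(x)/\sqrt\ell$ converges in law to $Z\sim\mathcal N(0,(b-1/s)/(2\pi))$.
By \eqref{eq:point}, all moments converge.
Therefore \eqref{eq:mj} and the generating function of the Hermite polynomials give
\[
 \ell^{-j/2}m_j(r)\to\E\,\He_j\Bigl(Z;\frac b{2\pi}\Bigr)=\He_j\Bigl(0;\frac1{2\pi s}\Bigr)=(2\pi s)^{-j/2}\He_j(0).
\]
Both claims follow, since $\He_2(0)=-1$.
\end{proof}

\section{$\Gamma$-convergence of the radius-$r$ Onsager--Machlup functionals}\label{sec:gamma}

\subsection{The effective action}

\begin{proposition}[Mass of a ball]\label{prop:mass}
Fix $A,K\ge1$.
Suppose that $Q\in\cQ_r(A)$, $z\in X$ and $h\in H$ satisfy
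\[
 G_r(z)\le\ell^K,\qquad\norm h_H\le\ell^K,\qquad\norm{h-z}_X\le r.
\]
Then, uniformly in $Q$, $z$ and $h$,
\[
 \int_{B_r(z)}e^{-V^Q}\ud\gamma=\gamma(B_r(z))\exp\Bigl(-\int\cT_rQ(h)+O(r^{\theta/2})\Bigr).
\]
\end{proposition}

\begin{proof}
Let $R=\wick Q{c_M}$, whose coefficients are $O(\ell^p)$.
Under $\gamma(\cdot\mid B_r(z))$ we have $V_M^Q=\int R(y)$ with $y=\bar y+\eta\sim\alpha_z$.

\emph{Fluctuations.}
By Lemma~\ref{lem:coupling}, $\norm{\bar y}_H\le\ell^C$, and so $\norm{R^{(j)}(\bar y)}_{L^2}\le\ell^C$ for each $j$.
Expand $R(y)=\sum_jR^{(j)}(\bar y)\eta^j/j!$ and apply Lemma~\ref{lem:conc} to each term with $j\ge1$.
This gives
\begin{equation}\label{eq:fluct}
 \norm{V_M^Q-\E V_M^Q}_n\le n^p\ell^Cr^\theta\qquad\text{for all }n\ge2.
\end{equation}

\emph{The mean.}
Couple $y$ optimally with $y_0\sim\alpha_0$ and put $u=y-y_0$.
Then $\E\norm u_H^2\le4\ell^K$ by Lemma~\ref{lem:coupling}, and $\norm{u-\Pi_Mh}_{H^{-s-1}}\le Cr$ by \eqref{eq:support}.
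Use the interpolation inequality $\norm v_{L^2}\le\norm v_{H^{-s-1}}^\theta\norm v_H^{1-\theta}$, together with $\norm{h-\Pi_Mh}_{L^2}\le r\norm h_H$, to obtain
\[
 \E\norm{u-h}_{L^2}^2\le\ell^Cr^{2\theta}.
\]
At each point of $\T$,
\[
 |R(y)-R(h+y_0)|\le C\ell^p\,|u-h|\,(1+|y|+|y_0|+|h|)^{2p-1}.
\]
The last factor has norm at most $\ell^C$ in $L^2$ of the product of $\T$ with the probability space, by \eqref{eq:point} and $H\hookrightarrow L^{4p-2}$.
The Cauchy--Schwarz inequality, followed by \eqref{eq:binom} and \eqref{eq:mj}, yields
\begin{equation}\label{eq:mean}
 \E V_M^Q=\E\int R(h+y_0)+O(\ell^Cr^\theta)=\int\cT_rQ(h)+O(\ell^Cr^\theta).
\end{equation}

\emph{Exponentiation.}
Let $Y=V_M^Q-\int\cT_rQ(h)$ and $n=r^{-\theta/(4p)}$.
By \eqref{eq:fluct}, \eqref{eq:mean} and Markov's inequality,
\[
 \alpha_z\bigl(|Y|>r^{\theta/2}\bigr)\le(\ell^Cr^{\theta/4})^n\le e^{-n}.
\]
Proposition~\ref{prop:moments} gives $|\int\cT_rQ(h)|\le\ell^C$, so $Y\ge-\ell^C$ everywhere by \eqref{eq:lower}.
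Since $n$ is a power of $1/r$, it follows that $\E e^{-Y}=1+O(r^{\theta/2})$.
This is the claim with $V_M^Q$ in place of $V^Q$.

Finally, Lemma~\ref{lem:cutoff}(b) removes the cut-off.
Its additive error is $e^{-1/r}\gamma(B_r(0))\le e^{\ell^K-1/r}\gamma(B_r(z))$, which is negligible beside the main term because the latter is at least $e^{-\ell^C}\gamma(B_r(z))$.
\end{proof}

We can now state the main estimate.
Its first two parts are quantitative forms of the $\Gamma$-$\liminf$ and $\Gamma$-$\limsup$ inequalities.

\begin{theorem}[Effective action]\label{thm:main}
Fix $A\ge1$ and $K\ge p+1$.
For $Q\in\cQ_r(A)$, write $I_r^Q$ for the radius-$r$ OM functional of $\mu^Q$.
The following hold uniformly in $Q$.
\begin{enumerate}
\item If $z\in X$ and $I_r^Q(z)\le\ell^K$, then $h=h_r(z)$ satisfies
\[
 \norm{h-z}_X\le r,\qquad\norm h_H^2\le4\ell^K,\qquad S_r^Q(h)\le I_r^Q(z)+Cr^{\theta/2}.
\]
\item If $h\in H$ and $\norm h_H\le\ell^K$, then $I_r^Q(h)\le S_r^Q(h)+Cr^{\theta/2}$.
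\item For each fixed $h\in H$, $I_r^Q(h)-S_r^Q(h)\to0$ as $r\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:mass}, with $2K$ in place of $K$, to the pairs $(z,h)$ and $(0,0)$.
Whenever its hypotheses hold, we obtain
\begin{equation}\label{eq:formula}
 I_r^Q(z)=S_r^Q(h)+\bigl(G_r(z)-\tfrac12\norm h_H^2\bigr)+O(r^{\theta/2}).
\end{equation}
Taking $z=h$ and using Proposition~\ref{prop:gauss}(b) proves (b) and (c).

For (a), Lemma~\ref{lem:cutoff}(b) and \eqref{eq:lower} show that, for every $z\in X$,
\[
 \int_{B_r(z)}e^{-V^Q}\ud\gamma\le\gamma(B_r(0))\bigl(2e^{C\ell^p-G_r(z)}+e^{-1/r}\bigr).
\]
For $z=0$ the integral is at least $\gamma(B_r(0))e^{-C\ell^p}$, by Proposition~\ref{prop:mass} and the bound $|\cT_rQ(0)|\le C\ell^p$.
Hence
\[
 I_r^Q(z)\ge\min\{G_r(z),1/r\}-C\ell^p.
\]
Thus $I_r^Q(z)\le\ell^K$ forces $G_r(z)\le2\ell^K$.
By Proposition~\ref{prop:gauss}(a), $h=h_r(z)$ satisfies $\frac12\norm h_H^2\le G_r(z)$.
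So \eqref{eq:formula} applies, and its middle term is non-negative.
\end{proof}

\subsection{Failure of the classical Onsager--Machlup limit}

In $\cT_rP(t)-\cT_rP(0)$, the dominant contribution for bounded $t$ comes from the derivative $P^{(2p-2)}$.
This derivative equals $\frac12(2p)!\,\lambda(t-t_0)^2$ up to an additive constant.
Since $\He_{2p-2}(0)=(-1)^{p-1}(2p-3)!!$, Proposition~\ref{prop:moments} gives
\begin{equation}\label{eq:leading}
 \int\bigl(\cT_rP(h)-\cT_rP(0)\bigr)=\lambda p\,(2p-1)!!\,(-\kappa_r)^{p-1}\bigl(\norm{h-t_0}_{L^2}^2-t_0^2\bigr)+o(\kappa_r^{p-1}),
\end{equation}
uniformly for $h$ in bounded subsets of $L^{2p}$.

\begin{theorem}[The action is not an OM functional]\label{thm:noOM}
\leavevmode
\begin{enumerate}
\item If $\mu$ has an OM functional on $E$, then $\norm{h-t_0}_{L^2}$ is constant on $E\cap H$.
In particular, $\mu$ has no OM functional on $H$, on $C^\infty(\T)$, or on any non-trivial line segment in $H$.
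\item If $\varnothing\ne E\subseteq H$ and each of $\int h,\int h^2,\dots,\int h^{2p-2}$ is constant on $E$, then $S$ is an OM functional for $\mu$ on $E$.
\item If $P(t)=\lambda t^4$, then $I_r^\mu(h)=S(h)-6\lambda\kappa_r\norm h_{L^2}^2+o(1)$ for every $h\in H$.
\end{enumerate}
\end{theorem}

\begin{proof}
All three parts follow from Theorem~\ref{thm:main}(c).
For (a), use \eqref{eq:leading} and $\kappa_r\to\infty$, noting that a sphere in $L^2$ contains no segment.
For (b), note that $\cT_rP-P$ has degree at most $2p-2$.
For (c), use $\cT_rP(t)=\lambda(t^4-6\kappa_rt^2+m_4(r))$.
\end{proof}

\subsection{Two $\Gamma$-limits}

The operator $\cT_r-\mathrm{Id}$ lowers the degree, so $\cT_r$ is invertible on polynomials of degree at most $2p$.
Define the \textbf{renormalised polynomial} $P_r=\cT_r^{-1}P$.
The inverse is a finite Neumann series and $|m_j(r)|\le C\ell^{j/2}$, so $P_r\in\cQ_r(A)$ for some $A$ independent of $r$.
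For example, if $P(t)=\lambda t^4$, then $P_r(t)=\lambda t^4+6\lambda\kappa_rt^2$ up to an additive constant.

We allow a further continuous reweighting, which may represent a likelihood or an external source.

\begin{theorem}[$\Gamma$-convergence to the classical action]\label{thm:renorm}
Let $\Psi\colon X\to\R$ be continuous and bounded below, with $\Psi(0)=0$.
Let $\pi_r$ be the probability measure proportional to $e^{-\Psi}\mu^{P_r}$.
Then the family $I_r^{\pi_r}$ is equicoercive on $X$, and it converges to $S+\Psi$ as $r\to0$, both pointwise and in the sense of $\Gamma$-convergence.
\end{theorem}

\begin{proof}
First let $\Psi=0$.
By construction, $S_r^{P_r}=S$ on $H$.
Suppose that $r\to0$ along a sequence and that $I_r^{P_r}(z_r)$ is bounded above.
Theorem~\ref{thm:main}(a) provides $h_r\in H$ with $\norm{h_r-z_r}_X\le r$ and $S(h_r)\le I_r^{P_r}(z_r)+o(1)$.
Since $P$ is bounded below, $(h_r)$ is bounded in $H$.
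A subsequence therefore converges weakly in $H$, and strongly in $X$ and $L^{2p}$, to some $z$.
Along it, $z_r\to z$ and $S(z)\le\liminf I_r^{P_r}(z_r)$.
This proves equicoercivity and the $\Gamma$-$\liminf$ inequality.

By Theorem~\ref{thm:main}(b), constant sequences are recovery sequences at points of $H$.
At other points $S=+\infty$ and no recovery sequence is needed.
Pointwise convergence follows from these two inequalities.

For general $\Psi$, let $A_r(z)$ be the $\mu^{P_r}$-average of $e^{-\Psi}$ over $B_r(z)$.
Then
\[
 I_r^{\pi_r}(z)=I_r^{P_r}(z)-\log A_r(z)+\log A_r(0).
\]
By continuity, $A_r(z_r)\to e^{-\Psi(z)}$ whenever $z_r\to z$, which transfers both inequalities.
The bound $A_r\le e^{-\inf\Psi}$ transfers equicoercivity.
\end{proof}

Without counterterms, a different functional emerges.
For $P(t)=\lambda t^4$ and $t_r=(3\kappa_r-1/(4\lambda))^{1/2}$, we have
\begin{equation}\label{eq:well}
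 S_r^P(h)=\int\tfrac12|\nabla h|^2+\lambda(h^2-t_r^2)^2\ud x-\lambda t_r^4.
\end{equation}

\begin{theorem}[$\Gamma$-convergence to the perimeter]\label{thm:perimeter}
Let $P(t)=\lambda t^4$ and define $F_r(v)=t_r^{-3}\bigl(I_r^\mu(t_rv)+\lambda t_r^4\bigr)$.
Then $F_r$ $\Gamma$-converges on $X$ to
\[
 F(v)=\begin{cases}\frac43\sqrt{2\lambda}\,\operatorname{Per}\{v=1\}&\text{if }v\in BV(\T;\{-1,1\}),\\+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
By \eqref{eq:well}, $t_r^{-3}(S_r^P(t_rw)+\lambda t_r^4)$ is the functional $\mathcal E_\varepsilon(w)$ of Proposition~\ref{prop:modica}, with $\varepsilon=1/t_r$.

Suppose that $v_r\to v$ in $X$ and that $F_r(v_r)$ is bounded above along a sequence.
Then $I_r^\mu(t_rv_r)\le0$ for small $r$.
Theorem~\ref{thm:main}(a) gives $w_r\to v$ in $X$ with $\mathcal E_{1/t_r}(w_r)\le F_r(v_r)+o(1)$.
By Proposition~\ref{prop:modica}, $w_r\to v$ also in $L^1$, and $F(v)\le\liminf F_r(v_r)$.

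Conversely, let $F(v)<\infty$ and take a recovery sequence $w_r$ for $\mathcal E_{1/t_r}$ with $|w_r|\le1$.
It converges in every $L^q$ with $q<\infty$, and hence in $X$.
Since $\norm{t_rw_r}_H^2=O(t_r^3)$, Theorem~\ref{thm:main}(b) gives $\limsup F_r(w_r)\le F(v)$.
\end{proof}

\subsection{The exponential interaction}

For comparison, consider the model of \citet{HK}.
Let $V$ be the almost sure limit of the non-negative martingale $\lambda\int\exp(\beta\Pi_L\phi-\beta^2c_L/2)$, which is non-trivial for $\beta^2<8\pi$ \citep{Kahane}.
Let $\nu$ be proportional to $e^{-V}\gamma$.
Here an OM functional does exist, but it contains no trace of the interaction.

\begin{proposition}\label{prop:exp}
The measure $\nu$ has the OM functional $\frac12\norm\cdot_H^2$ on $H$, with property $M(\nu,H)$.
Its unique strong mode is $0$.
\end{proposition}

\begin{proof}
Fix $h\in H$ and $L_0\ge1$.
For $L\ge L_0$, let $y=\bar y+\eta\sim\alpha_h$ on $H_L$.
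By Lemma~\ref{lem:coupling} and Proposition~\ref{prop:gauss}(b), $\norm{\bar y}_H^2\le2\norm h_H^2$.
The Moser--Trudinger inequality then gives $\int e^{\beta\bar y}\le C(h,\beta)$.
By \eqref{eq:support}, $\norm{\Pi_{L_0}\eta}_{L^\infty}\le C(L_0)r$.
By Proposition~\ref{prop:lc}(a),
\[
 \E\exp\bigl(\beta(\eta-\Pi_{L_0}\eta)(x)\bigr)\le\exp\bigl(\beta^2(c_L-c_{L_0})/2\bigr).
\]
Letting $L\to\infty$ and using Fatou's lemma, we obtain
\[
 \limsup_{r\to0}\E_\gamma[V\mid B_r(h)]\le\lambda C(h,\beta)e^{-\beta^2c_{L_0}/2}.
\]
Since $L_0$ is arbitrary and $V\ge0$, it follows that $\E_\gamma[e^{-V}\mid B_r(h)]\to1$.
Hence $I_r^\nu(h)=G_r(h)+o(1)$, and $I_r^\nu\ge G_r-o(1)$ uniformly on $X$.
The claims now follow from Proposition~\ref{prop:gauss}.
\end{proof}

\section{Consequences for modes and maximum a posteriori estimation}\label{sec:modes}

We first consider fixed centres, which need not belong to $H$.

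\begin{theorem}[Weak modes]\label{thm:weak}
Suppose that $z\in X$ is a weak mode of $\mu$, or that $z$ belongs to the domain $E$ of an OM functional with property $M(\mu,E)$.
Then $p$ is odd and $z=t_0$.
In particular, a $\Phi^4_2$ measure has no weak mode, and it has no OM functional with the $M$-property on any subset of $X$.
\end{theorem}

\begin{proof}
Under either hypothesis,
\begin{equation}\label{eq:dominate}
 \limsup_{r\to0}\bigl(I_r^\mu(z)-I_r^\mu(t)\bigr)<\infty\qquad\text{for every constant }t\in\R.
\end{equation}
Taking $t=0$ shows that Theorem~\ref{thm:main}(a) applies to $z$ for all small $r$.
Write $h_r=h_r(z)$.
For $r/2\le r'\le r$,
\[
 \norm{h_r-h_{r'}}_{H^{-s-1}}\le Cr\qquad\text{and}\qquad\norm{h_r-h_{r'}}_H\le\ell^C.
\]
By interpolation and the embedding $H^{1-1/p}\hookrightarrow L^{2p}$, there is a $\delta>0$ such that $\norm{h_r-h_{r'}}_{L^{2p}}\le r^\delta$.
Summing over dyadic radii shows that $z\in L^{2p}$ and that $h_r\to z$ in $L^{2p}$.

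Bound $I_r^\mu(z)$ from below using Theorem~\ref{thm:main}(a), discarding $\frac12\norm{h_r}_H^2$.
Evaluate $I_r^\mu(t)$ using Theorem~\ref{thm:main}(c).
After division by $\kappa_r^{p-1}$, equations \eqref{eq:leading} and \eqref{eq:dominate} give
\[
 (-1)^{p-1}\norm{z-t_0}_{L^2}^2\le(-1)^{p-1}(t-t_0)^2\qquad\text{for all }t\in\R.
\]
If $p$ is even, this fails for large $t$.
If $p$ is odd, the choice $t=t_0$ gives $z=t_0$.
\end{proof}

We now allow the centre to depend on the radius.
Let $\zeta_p$ be the largest zero of $\He_{2p-1}$; for example, $\zeta_2=\sqrt3$.

\begin{theorem}[The most probable balls]\label{thm:strong}
As $r\to0$,
\[
 \log\frac{\sup_z\mu(B_r(z))}{\mu(B_r(0))}\sim\lambda\bigl(\He_{2p}(0)-\He_{2p}(\zeta_p)\bigr)\Bigl(\frac{\log(1/r)}{2\pi s}\Bigr)^p.
\]
If $\mu(B_r(z_r))/\sup_z\mu(B_r(z))$ stays bounded away from zero, then
\[
 \min_\pm\,\bigl\lVert\kappa_r^{-1/2}z_r\mp\zeta_p\bigr\rVert_X\to0.
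\]
Consequently, $\mu$ has no strong mode.

For $P(t)=\lambda t^4$, the logarithm above equals $\lambda t_r^4+O(r^{\theta/2})$.
If in addition $\mu(B_r(z_r))/\sup_z\mu(B_r(z))\to1$, then $\min_\pm\norm{z_r\mp t_r}_X\to0$.
\end{theorem}

\begin{proof}
Put $U_r(t)=\frac12t^2+\cT_rP(t)-\cT_rP(0)$, so that $S_r^P(h)=\int\frac12|\nabla h|^2+U_r(h)$.
By Proposition~\ref{prop:moments} and \eqref{eq:binom}, the coefficients of the rescaled polynomial converge:
\begin{equation}\label{eq:scaling}
 \kappa_r^{-p}U_r(\sqrt{\kappa_r}\,t)\to U(t):=\lambda\bigl(\He_{2p}(t)-\He_{2p}(0)\bigr).
\end{equation}
In particular, the minimisers of $U_r$ are $O(\sqrt\ell)$, and $\kappa_r^{-p}\min U_r\to\min U$.

The minimisers of $U$ are exactly $\pm\zeta_p$.
To see this, let $f=\He_{2p}$ and use the classical argument of Sonin.
Hermite's equation $f''-tf'+2pf=0$ gives $(f^2+f'^2/(2p))'=tf'^2/p$.
Hence the value of $|f|$ at a critical point $t$ increases strictly with $|t|$.
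The outermost critical points are $\pm\zeta_p$, and $f$ is negative there because its zeros are real and simple.

Apply Theorem~\ref{thm:main}(b) to a constant minimiser of $U_r$, and Theorem~\ref{thm:main}(a) to all competitors.
This gives
\begin{equation}\label{eq:inf}
 \inf_XI_r^\mu=\min U_r+O(r^{\theta/2}),
\end{equation}
which proves the first claim.

Let $z_r$ be as in the statement and put $h_r=h_r(z_r)$.
By Theorem~\ref{thm:main}(a) and \eqref{eq:inf},
\begin{equation}\label{eq:excess}
 \int\tfrac12|\nabla h_r|^2+\int\bigl(U_r(h_r)-\min U_r\bigr)\le I_r^\mu(z_r)-\inf I_r^\mu+o(1)=O(1).
\end{equation}
Thus $v_r=h_r/\sqrt{\kappa_r}$ satisfies $\nabla v_r\to0$ in $L^2$, and it is bounded in $L^{2p}$ by \eqref{eq:scaling}.
Every null sequence of radii therefore has a subsequence along which $v_r$ converges in $H$ to a constant $v$.
Dividing \eqref{eq:excess} by $\kappa_r^p$ gives $U(v)=\min U$, so $v=\pm\zeta_p$.
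Since $\norm{z_r-h_r}_X\le r$, the second claim follows.
In particular $\norm{z_r}_X\to\infty$, which excludes a strong mode.

For $P(t)=\lambda t^4$, \eqref{eq:well} gives $\min U_r=-\lambda t_r^4$.
If the ratio tends to $1$, then the right-hand side of \eqref{eq:excess} is $o(1)$.
Hence $\norm{\nabla h_r}_{L^2}\to0$ and
\[
 \norm{\,|h_r|-t_r}_{L^2}\le t_r^{-1}\norm{h_r^2-t_r^2}_{L^2}\to0.
\]
By the Poincar\'e inequality on $\T$, it follows that $\min_\pm\norm{h_r\mp t_r}_H\to0$.
\end{proof}

Because the centres leave every bounded set, the theorem also excludes the generalised strong modes of \citet{CHKP}, which are limits of such centres.
Theorems~\ref{thm:noOM}--\ref{thm:renorm}, \ref{thm:weak} and \ref{thm:strong} together prove all the claims of Example~\ref{ex:main}.

The counterterms restore the link between most probable fields and the variational problem.
In Bayesian terms, $\mu^{P_r}$ is a prior, $\Psi$ is a negative log-likelihood, and the points $z_r$ below are maximum a posteriori estimators at resolution $r$.

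\begin{corollary}[Convergence of renormalised modes]\label{cor:MAP}
In the setting of Theorem~\ref{thm:renorm}, suppose that $\pi_r(B_r(z_r))/\sup_z\pi_r(B_r(z))\to1$.
Then every null sequence of radii has a subsequence along which $z_r$ converges in $X$ to a minimiser of $S+\Psi$.
Conversely, every minimiser $h$ of $S+\Psi$ satisfies $\pi_r(B_r(h))/\sup_z\pi_r(B_r(z))\to1$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:renorm} and Proposition~\ref{prop:fundamental}.
For the second, $I_r^{\pi_r}(h)$ and $\inf I_r^{\pi_r}$ both converge to $\min(S+\Psi)$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

For the norms of Assumption~\ref{ass:X}, the small balls of a $P(\Phi)_2$ measure are described by a radius-dependent action.
The classical action is recovered after a second renormalisation, which is tied to the radius of the ball.
The uniform variational bounds were essential for finding the modes: the most probable centres have size $\sqrt{\log(1/r)}$, so no pointwise limit could detect them.

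Three questions are left open.
First, for odd $p\ge3$, Theorem~\ref{thm:weak} leaves one candidate for a weak mode, and we have not decided when it is one.
Second, we make no claim about norms outside Assumption~\ref{ass:X}.
Third, our proof does not extend to $\Phi^4_3$.
It relies on the lower bound \eqref{eq:lower} being only logarithmic in the cut-off, whereas in three dimensions that bound is a power and the measure is singular with respect to the free field.

\appendix

\section{Standard results}\label{app:standard}

A family $F_r\colon X\to\R\cup\{+\infty\}$ \textbf{$\Gamma$-converges} to $F$ if two conditions hold along every null sequence of radii.
First, $F(z)\le\liminf F_r(z_r)$ whenever $z_r\to z$.
Second, each $z$ is the limit of some \textbf{recovery sequence} $z_r$ with $\limsup F_r(z_r)\le F(z)$.
We call the family \textbf{equicoercive} if, along every null sequence of radii, any sequence $z_r$ with $\sup F_r(z_r)<\infty$ has a convergent subsequence.
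This sequential form is needed because the sublevel sets of a radius-$r$ OM functional contain open sets.

\begin{proposition}[\citealp{Braides}]\label{prop:fundamental}
If $F_r$ is equicoercive and $\Gamma$-converges to $F\not\equiv+\infty$, then $\inf F_r\to\min F$.
If also $F_r(z_r)-\inf F_r\to0$, then every null sequence of radii has a subsequence along which $z_r$ converges to a minimiser of $F$.
\end{proposition}

\begin{proposition}[\citealp{Modica}]\label{prop:modica}
For $w\in H$, let $\mathcal E_\varepsilon(w)=\int\frac\varepsilon2|\nabla w|^2+\frac\lambda\varepsilon(w^2-1)^2$.
As $\varepsilon\to0$, these functionals are equicoercive in $L^1(\T)$ and $\Gamma$-converge there to the functional $F$ of Theorem~\ref{thm:perimeter}.
Recovery sequences may be chosen with values in $[-1,1]$.
\end{proposition}

\begin{proposition}[Shifted Gaussian balls]\label{prop:gauss}
\leavevmode
\begin{enumerate}
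\item For all $z\in X$ and $r>0$, $G_r(z)\ge\frac12\norm{h_r(z)}_H^2$.
In particular, $G_r(z)\to\infty$ if $z\notin H$.
\item For $h\in H$, $G_r(h)\le\frac12\norm h_H^2$, and $G_r(h)\to\frac12\norm h_H^2$ as $r\to0$.
\end{enumerate}
\end{proposition}

See \citet{KLL} and \citet[Section~3]{Lambley} for (a), and \citet[Section~4.7]{Bogachev} for (b).
Spheres are $\gamma$-null, so it does not matter whether the balls are open or closed.

\begin{proposition}[Log-concave perturbations]\label{prop:lc}
Let $\gamma_0$ be the standard Gaussian measure on a Euclidean space.
Let $\alpha$ be a probability measure whose density with respect to $\gamma_0$ is log-concave.
\begin{enumerate}
\item For polynomials $F$ and $n\ge2$, with a universal constant $C$,
\[
 \operatorname{Var}_\alpha F\le\E_\alpha|\nabla F|^2,\qquad
 \norm{F-\E_\alpha F}_{L^n(\alpha)}\le C\sqrt n\,\norm{\,|\nabla F|\,}_{L^n(\alpha)}.
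\]
If $F$ is linear, then also $\E_\alpha e^{F-\E_\alpha F}\le e^{|\nabla F|^2/2}$.
\item For every probability measure $\rho$, $\mathcal W(\rho,\alpha)^2\le2\,\Ent(\rho|\alpha)$.
\item If $\rho$ is the law of the midpoint of an optimal coupling of $\rho_0$ and $\rho_1$, then
\[
 \Ent(\rho|\gamma_0)\le\tfrac12\Ent(\rho_0|\gamma_0)+\tfrac12\Ent(\rho_1|\gamma_0)-\tfrac18\mathcal W(\rho_0,\rho_1)^2.
\]
\end{enumerate}
\end{proposition}

By \citet{Caffarelli}, $\alpha$ is the image of $\gamma_0$ under a $1$-Lipschitz map.
This reduces (a) and (b) to the Gaussian case, for which see \citet{Pisier}, \citet{Bogachev} and \citet{Talagrand}.
Part (c) is the displacement convexity of relative entropy \citep{McCann,OV}.

Finally, we use the standard estimate for Wick powers \citep{Nelson,Simon}:
\begin{equation}\label{eq:nelson}
 \norm{W_j-W_{j,L}}_{L^n(\gamma)}\le C_jn^{j/2}L^{-1/2}\qquad\text{for }n\ge2,\ L\ge2.
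\end{equation}
For $n=2$, the square of the left-hand side is $j!$ times the sum of $\prod_i\omega_{k_i}^{-2}$ over all $k_1+\dots+k_j=0$ with $\max_i|k_i|>L$.
That sum is $O(L^{-2}\log^jL)$.
The case $n>2$ follows by hypercontractivity.

\section{Technical supporting results}\label{app:tech}

\subsection{Supporting result for Section~\ref{sec:cond}}

\begin{lemma}[Centred balls]\label{lem:small}
For each $\varepsilon>0$ and all sufficiently small $r$, $-\log\gamma(B_r(0))\le r^{-2/s-\varepsilon}$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,s)$ and take $q$ as in Assumption~\ref{ass:X}(a); constants may depend on $\sigma$.
The Gaussian field $(1-\Delta)^{-\sigma/2}(\phi-\Pi_L\phi)$ has pointwise variance at most $CL^{-2\sigma}$.
Taking its $L^q$-norm gives $\E\norm{\phi-\Pi_L\phi}_X\le C_1L^{-\sigma}$.
With $L=(4C_1/r)^{1/\sigma}$, the event $\norm{\phi-\Pi_L\phi}_X<r/2$ thus has probability at least $1/2$.

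Let $N=\dim H_L\le CL^2$.
Since $H\hookrightarrow X$, we have $\norm{\Pi_L\phi}_X<r/2$ whenever $|\xi_k|\le r/(C\sqrt N)$ for all $|k|\le L$.
This event is independent of the previous one and has probability at least $(r/(3C\sqrt N))^N$.
Hence $-\log\gamma(B_r(0))\le Cr^{-2/\sigma}\ell$.
Choosing $\sigma$ close to $s$ completes the proof.
\end{proof}

\subsection{Supporting result for Sections~\ref{sec:cond} and \ref{sec:gamma}}

\begin{lemma}[Removal of the cut-off]\label{lem:cutoff}
For all sufficiently small $r$, the following hold.
\begin{enumerate}
\item For $j\le2p$, $\E_\gamma\bigl[\,|W_j-W_{j,M}|\bigm|B_r(0)\bigr]\le r$.
\item For every $Q\in\cQ_r(A)$ and every Borel set $D\subseteq X$,
\[
 \Bigl|\int_De^{-V^Q}\ud\gamma-\int_De^{-V_M^Q}\ud\gamma\Bigr|\le r\int_De^{-V_M^Q}\ud\gamma+e^{-1/r}\gamma(B_r(0)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda=-\log\gamma(B_r(0))$, so that $\Lambda\le r^{-2/s-1}$ by Lemma~\ref{lem:small}.

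For (a), apply H\"older's inequality with exponent $n=2+\Lambda$.
By \eqref{eq:nelson}, the conditional expectation is at most $e^{\Lambda/n}Cn^pM^{-1/2}$.
This is at most $r$ by the choice of $b$.

For (b), omit the superscript $Q$.
By \eqref{eq:nelson}, $\norm{V-V_L}_{L^n(\gamma)}\le C\ell^pn^pL^{-1/2}$.
For $L\ge M$, Markov's inequality with $n=L^{1/(8p)}$ gives
\begin{equation}\label{eq:tail}
 \gamma\bigl(|V-V_L|>L^{-1/4}\bigr)\le(C\ell^pL^{-1/8})^n\le\exp\bigl(-L^{1/(8p)}\bigr).
\end{equation}
Let $M_i=2^iM$, and let $J$ be the least $i\ge0$ with $|V-V_{M_i}|\le M_i^{-1/4}$.
By \eqref{eq:tail}, $J$ is finite almost surely.

On $\{J=0\}$ we have $|e^{-V}-e^{-V_M}|\le re^{-V_M}$.
On $\{J=i\}$ with $i\ge1$, both $V$ and $V_M$ are at least $-C(\ell+i)^p$, by \eqref{eq:lower}.
Using \eqref{eq:tail} with $L=M_{i-1}$, we find
\[
 \int_{\{J\ge1\}}\bigl(e^{-V}+e^{-V_M}\bigr)\ud\gamma
 \le2\sum_{i\ge1}\exp\Bigl(C(\ell+i)^p-M_{i-1}^{1/(8p)}\Bigr)
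 \le\exp\Bigl(-\tfrac12M^{1/(8p)}\Bigr).
\]
The last step uses $\ell+i\le C\log M_{i-1}$.
Since $M^{1/(8p)}=r^{-2/s-2}\ge2(\Lambda+1/r)$ for small $r$, the right-hand side is at most $e^{-1/r}\gamma(B_r(0))$.
\end{proof}

\end{document}
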